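# Every Hermitian Harish-Chandra supermodule is superunitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a representation of a Lie supergroup with an invariant form to have a superunitary completion in the sense of de Goursac and Michel. For reductive supergroups, every Hermitian Harish-Chandra supermodule satisfies it. In particular the minimal representation of $OSp(p,q|2n)$ is superunitary, contrary to what was expected. We classify the irreducible admissible superunitary representations of $U(p,q|r,s)$ and $GL(m|n,\mathbb C)$. When the even group acts unitarily, we prove the analogue of Harish-Chandra's admissibility theorem and construct discrete series. Finally, we identify the Hilbert superspace of wave functions on a compact supermanifold and realize principal series on it.

## 1. The problem and earlier work

The Berezin integral gives wave functions on superspace an invariant form. This form is indefinite, so it does not define a topology. For $m>2n$, Coulembier and De Bie [CD] built a Hilbert space for quantum mechanics on $\mathbb R^{m|2n}$ by twisting the form with an explicit operator. Their space carries a unitary representation of $\widetilde{SL}_2(\mathbb R)$, and it necessarily contains distributions. The general problem behind their construction is this:

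> Given a representation of a Lie supergroup with an invariant form, is there a Hilbert space, compatible with the form, on which the supergroup acts?

If the form must be positive, as in [CCTV], the answer is usually no. For example, $OSp(p,q|2n)$ and $SU(p,q|r,s)$ have no nontrivial such representations when all indices are positive [NS]. Recent classifications in the positive setting are [GPRZ] and [S].

De Goursac and Michel [GM] therefore introduced *Hilbert superspaces*, modelled on Krein spaces, and *superunitary representations* on them. The known positive results concern particular representations:

- those of Heisenberg supergroups, and the metaplectic representation [GM];
- the left regular representation, for a variant of the definition [T];
- the Fock model of $D(2,1;\alpha)$ for $\alpha<0$ [BC].

For reductive supergroups, Alldridge [A] constructed Fréchet globalizations, without reference to a form.

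No general existence theorem was known, and it was expected to fail. Barbier and Frahm constructed the minimal representation of $OSp(p,q|2n)$ and its invariant form, and wrote that "it seems that our representation is not unitary even with respect to this broadened notion of unitarity" [BF]. See also [BCD] and [Cl]. Neretin recently remarked that he knows no notion of unitarity for supergroups that admits principal series [N2, §5.2].

Even for ordinary semisimple groups there is a question of Neretin [N1]. A Hermitian Harish-Chandra module with multiplicity-free $K$-types has a natural Krein completion. Does the group act on it by bounded operators?

## 2. Definitions and results

A *Lie supergroup* is a Harish-Chandra pair $G=(G_0,\mathfrak g)$. Here $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ is real and finite-dimensional, and $G_0$ has finitely many components.

Forms are antilinear in the first variable. A form is *superhermitian* if it is even or odd and $\overline{\langle v,w\rangle}=(-1)^{|v||w|}\langle w,v\rangle$. It is *invariant* if the group preserves it and
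$$\langle Xv,w\rangle=-(-1)^{|X||v|}\langle v,Xw\rangle\qquad(X\in\mathfrak g).$$
A module is *Hermitian* if it carries a nondegenerate invariant superhermitian form.

The next two definitions are from [GM]. A *Hilbert superspace* is a superspace $\mathcal K$ with a superhermitian form that admits a *fundamental symmetry*. This is a form-preserving operator $J$, of the same parity as the form, such that:

- $\langle v,Jw\rangle$ is a complete positive definite scalar product;
- $J^2$ is the parity operator if the form is even, and the identity if it is odd.

A *superunitary representation* (SUR) consists of a strongly continuous even representation $\pi$ of $G_0$ on a Hilbert superspace $\mathcal K$, and a representation of $\mathfrak g$ on the whole space $\mathcal K^\infty$ of smooth vectors. The form must be invariant, the action of $\mathfrak g$ must extend $d\pi$, and
$$\pi(g)X\pi(g)^{-1}=\operatorname{Ad}(g)X.\tag{1}$$
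A closed graded subspace $\mathcal L$ is *invariant* if it is $G_0$-stable and $\mathfrak g\mathcal L^\infty\subset\mathcal L^\infty$. This defines irreducibility.

### Arbitrary supergroups

A *smooth $G$-module* is a Hausdorff locally convex superspace $V$ on which $G_0$ and $\mathfrak g$ act by continuous operators. We require that $G_0$ acts evenly with smooth orbit maps, that $\mathfrak g_0$ acts by the derived action, and that (1) holds. A *superunitary completion* of a Hermitian $V$ is an SUR $\mathcal K$ with a continuous, even, equivariant, form-preserving embedding $V\to\mathcal K$ with dense image.

Let $|g|$ be the word length on $G_0$ for a compact symmetric generating neighbourhood of the identity.

**Theorem A.** *Let $G$ be any Lie supergroup. A Hermitian smooth $G$-module $V$ has a superunitary completion if and only if there are $c\ge0$ and continuous seminorms $p,p'$, with $p$ Hilbertian, such that*
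$$|\langle v,w\rangle|\le p(v)p(w),\qquad p(\pi(g)v)\le e^{c|g|}p'(v).\tag{2}$$

Condition (2) does not involve the odd operators. It holds for every nuclear Fréchet representation of moderate growth with a continuous form.

### Reductive supergroups

Call $G$ *reductive* if $G_0$ is a real reductive group of inner type [W]. Let $K\subset G_0$ be maximal compact. A *Harish-Chandra supermodule* is a finitely generated graded $(\mathfrak g,K)$-module that is *admissible*, meaning that its $K$-multiplicities are finite.

Write $\Pi V$ for the parity shift of $V$. The Hermitian dual $V^h$ is the space of $K$-finite antilinear functionals, with $(X\lambda)(v)=-(-1)^{|X||v|}\lambda(Xv)$. Two SURs are *smoothly equivalent* if their spaces of smooth vectors are isomorphic topological $G$-modules.

**Theorem B.** *Let $G$ be reductive.*

1. *Every Hermitian Harish-Chandra supermodule, with its given form, is the space of $K$-finite vectors of an SUR. The fundamental symmetry can be chosen to commute with $K$.*
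2. *Taking $K$-finite vectors is a bijection from smooth equivalence classes of irreducible admissible SURs onto isomorphism classes of simple Harish-Chandra supermodules $V$ with $V^h\cong V$ or $V^h\cong\Pi V$.*

Say that $G$ has a *compact Cartan subgroup* if $G_0$ is connected and $K$ contains a torus whose Lie algebra is its own centralizer in $\mathfrak g$.

**Corollary.**

1. *The minimal representation of $OSp(p,q|2n)$, with connected even group, is superunitary throughout the range in which [BF] constructs the representation and its form.*
2. *If $G$ is reductive with a compact Cartan subgroup, every simple highest weight Harish-Chandra supermodule is superunitary.*
3. *The Fock model of $D(2,1;\alpha)$, with simply connected even group, is superunitary for every real $\alpha\notin\{0,1,2,\dots\}$. These are all the real $\alpha$ for which its form is nondegenerate.*
4. *Neretin's question in [N1] has a positive answer.*

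Part 2 applies to the $\mathfrak{osp}(m,2|2n)$-module of [BCD]. It also applies to the bound states of the Kepler problem on superspace, with their full dynamical supersymmetry [Zh].

**Theorem C.** *Let $G$ be reductive with $G_0$ connected. Suppose that some $\xi\in\operatorname{Lie}K$ is central in $\mathfrak g_0$ and satisfies $(\operatorname{ad}\xi)^2=-1$ on $\mathfrak g_1$. Then the irreducible admissible SURs of $G$, up to smooth equivalence and parity shift, correspond bijectively to the simple Hermitian Harish-Chandra modules of $G_0$.*

This covers $U(p,q|r,s)$ and $GL(m|n,\mathbb C)$, with $\xi=\operatorname{diag}(i\,\mathrm{Id}\,|\,0)$, as well as $OSp(2|2n)$. The parameter set is explicit by the Knapp–Zuckerman theorem [Kn, Ch. XVI]. It consists of the Langlands data $(P=MAN,\tau,\nu)$ for which some $w\in N_K(A)$ satisfies $wPw^{-1}=\bar P$, $w\tau\cong\tau$ and $w\nu=-\bar\nu$.

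### Representations that are unitary on the even group

Call an SUR *even-unitary* if some fundamental symmetry commutes with $G_0$. Then $G_0$ acts unitarily in the ordinary sense, as $\widetilde{SL}_2(\mathbb R)$ does in [CD]. The *strong* SURs of [GM] are even-unitary, and the two notions agree when $[\mathfrak g_1,\mathfrak g_1]=\mathfrak g_0$.

**Theorem D.** *Let $G$ be reductive.*

1. *Every irreducible even-unitary SUR is admissible.*
2. *Up to bounded isomorphism, these SURs correspond bijectively to the simple Hermitian Harish-Chandra supermodules that are unitarizable as $(\mathfrak g_0,K)$-modules.*
3. *Suppose $G$ has a compact Cartan subgroup. Then every discrete series representation of $G_0$ with parameter far enough from the walls occurs in an irreducible even-unitary SUR that is a finite sum of discrete series of $G_0$.*

Thus $OSp(p,q|2n)$ with $pq$ even, and $SU(p,q|r,s)$, have infinitely many irreducible even-unitary SURs.

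### Wave functions on a supermanifold

Let $X$ be a compact supermanifold of dimension $m|\ell$. Let $\mathcal E$ be a complex super vector bundle with a perfect superhermitian pairing $h$ into Berezin densities. An example is the trivial line bundle with $h(f,g)=\bar fg\,\mu$, where $\mu$ is an invertible real density. Put $\langle f,g\rangle=\int_Xh(f,g)$.

Let $\mathcal H^s$ be the space of distribution sections $f=\sum_If_I(x)\theta^I$ such that, in local coordinates and frames,
$$f_I\in H_{\rm loc}^{\,s+\ell/4-|I|/2}.\tag{3}$$

**Theorem E.**

1. *The space $\mathcal H^0$ is independent of coordinates and frames, and is a Hilbert superspace.*
2. *Suppose $G$ acts on $(X,\mathcal E,h)$ and $G_0$ is transitive on the underlying manifold. Then $\mathcal H^0$ is an SUR whose smooth vectors are the smooth sections.*
3. *Let $X=\mathbb T^{m|\ell}$ be a supertorus with $m\ge1$. Then $\mathcal H^0$ is the only Hilbert superspace completion of $C^\infty(X)$ on which the translations form a strongly continuous representation and all supercharges $Q=\partial_{\theta_j}\pm\theta_j\partial_{x_a}$ satisfy*
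$$\|Qf\|^2\le C\|f\|\Big(\|f\|+\sum_b\|\partial_{x_b}f\|\Big)\qquad(f\in C^\infty(X)).\tag{4}$$

With $X=G/P$, part 2 gives explicit superunitary principal series. Inequality (4) says that a supercharge has the size of a square root of momentum. The space $L^2\otimes\Lambda[\theta]$ cannot replace $\mathcal H^0$, because the coordinate change $x\mapsto x+\theta_1\theta_2$ does not preserve it.

### Credit and scope

Lemma 1 below is the classical lifting lemma of Krein, Reid, Lax and Dieudonné; see [CG] for its use with invariant kernels. Averaging a seminorm over the group is a standard device [BK]. The weight $\frac12$ per odd variable in (3), and its invariance under coordinate changes, go back to Rempel and Schmitt [RS]; see also [DGMS]. The parametrization of simple modules in §6 is the Kac module construction [ChM].

The main new step is to carry the unbounded odd operators through the Krein completion, on the full space of smooth vectors. Theorems B(2) and C assume admissibility. For general $OSp(p,q|2n)$, Theorem B reduces the classification to an algebraic problem that we do not solve.

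## 3. Preliminaries

Let $U(\mathfrak g)$ be the complex enveloping algebra, with filtration $U_N$, and let $d=\dim\mathfrak g_1$. The Poincaré–Birkhoff–Witt theorem gives
$$U(\mathfrak g)=U_d\,U(\mathfrak g_0)=U(\mathfrak g_0)\,U_d,\qquad U_{N+1}=U_N+U_N\mathfrak g_0\quad(N\ge d).\tag{5}$$

Fix a right Haar measure and put $\pi(\phi)=\int\phi(g)\pi(g)\,dg$. We use two standard facts about a strongly continuous representation of $G_0$ on a Hilbert space $H$.

**(F1)** A $G_0$-stable subspace of $H^\infty$ that is dense in $H$ is dense in the Fréchet space $H^\infty$ [P].

**(F2)** There are finitely many $\phi_j\in C^1_c(G_0)$ and $D_j\in U(\mathfrak g_0)$ such that $v=\sum_j\pi(\phi_j)D_jv$ for all $v\in H^\infty$. They are obtained by cutting off a local fundamental solution of a high power of an invariant Laplacian.

To a superhermitian form we attach an ordinary Hermitian form:
$$[v,w]=\begin{cases}\langle v_0,w_0\rangle-i\langle v_1,w_1\rangle&\text{for an even form},\\ \langle v,w\rangle&\text{for an odd form}.\end{cases}$$
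Invariance under $Y\in\mathfrak g_1$ then reads
$$[Yv,w]=[v,\gamma Yw],\tag{6}$$
where $\gamma=i$ in the first case and $\gamma$ is the parity operator in the second.

**Lemma 1.** *Let $H=H_0\oplus H_1$ be an orthogonal sum of Hilbert spaces with a bounded, possibly degenerate, superhermitian form. Write $[v,w]=(v,Aw)$. Let $\mathcal K$ be the Hausdorff completion of $H$ for $\|v\|_A^2=(v,|A|v)$.*

1. *The form extends to $\mathcal K$ and makes it a Hilbert superspace. Its fundamental symmetry commutes with every even unitary operator on $H$ that preserves the form. If $A$ is invertible, then $\mathcal K=H$ with an equivalent norm.*
2. *If $T,T^+$ are bounded on $H$ and $[Tv,w]=[v,T^+w]$, then*
$$\|Tv\|_A^2\le\|T\|\,\|T^+\|\,\|v\|_A^2.$$

*Proof.* The self-adjoint operator $A$ has the parity of the form, so $|A|$ is even. The operator $S=\operatorname{sgn}A$ induces a self-adjoint involution of $\mathcal K$, and $[v,w]=(v,Sw)_A$. For an odd form take $J=S$. For an even form take $J=S$ on $\mathcal K_0$ and $J=-iS$ on $\mathcal K_1$. An even unitary operator preserving the form commutes with $A$, hence with $J$. This proves 1.

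In 2 we have $T^*A=AT^+$. Therefore
$$(T^*|A|T)^2\le\|T\|^2\,T^*A^2T=\|T\|^2AT^+(T^+)^*A\le\|T\|^2\|T^+\|^2A^2.$$
The square root is operator monotone, so $T^*|A|T\le\|T\|\|T^+\|\,|A|$. ∎

**Lemma 2.** *In an SUR, $\mathfrak g$ acts continuously on $\mathcal K^\infty$. If $D\subset\mathcal K^\infty$ is a graded $\mathfrak g$-stable subspace whose closure $\mathcal L$ is $G_0$-stable, then $\mathcal L$ is invariant.*

*Proof.* By (6), each odd operator on $\mathcal K^\infty$ has closed graph, so it is continuous. The span of $\pi(G_0)D$ is $\mathfrak g$-stable by (1), and it is dense in $\mathcal L^\infty$ by (F1). Hence $\mathcal L^\infty$ is $\mathfrak g$-stable. ∎

## 4. Proof of Theorem A

If a completion exists, take $p=p'$ to be its norm. The function $\|\pi(g)\|$ is locally bounded and submultiplicative, so (2) holds.

Conversely, assume (2). Replace $p(v)^2$ by $2p(v_0)^2+2p(v_1)^2$, and likewise for $p'$. We may thus assume that $V_0$ and $V_1$ are $p$-orthogonal.

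**Step 1. An auxiliary Hilbert space.** Balls in $G_0$ grow at most exponentially. So for large $b$, the formula
$$r_0(v)^2=\int_{G_0}p(\pi(g)v)^2e^{-b|g|}\,dg$$
defines a Hilbertian seminorm with $r_0\le Cp'$. Right invariance of the measure gives $r_0(\pi(g)v)\le e^{b|g|/2}r_0(v)$.

Choose $N\ge\max(d,\dim G_0)$ and a homogeneous basis $(u_a)$ of $U_N$. Put
$$r(v)^2=\sum_ar_0(u_av)^2.$$
This is a continuous Hilbertian seminorm for which $V_0\perp V_1$. It has three further properties.

(a) $p\le Cr$. Indeed, $g\mapsto\pi(g)v$ is a smooth map into the Hilbert completion of $(V,p)$. Its left-invariant derivatives are $\pi(g)uv$ with $u\in U(\mathfrak g_0)$. Apply the Sobolev inequality near the identity.

(b) $r(\pi(g)v)\le C(g)r(v)$, with $C(g)$ locally bounded. This holds because $u\pi(g)=\pi(g)\operatorname{Ad}(g^{-1})u$ and $U_N$ is $\operatorname{Ad}$-stable.

(c) If $(X_i)$ is a basis of $\mathfrak g_0$ and $Y\in\mathfrak g_1$, then $r(Yv)\le C\big(r(v)+\sum_ir(X_iv)\big)$. This holds because $u_aY\in U_N+U_N\mathfrak g_0$, by (5).

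By (a) and nondegeneracy of the form, $r$ is a norm. Let $H$ be the completion of $(V,r)$. The form extends boundedly to $H$. By (b), $\pi$ extends to a strongly continuous representation on $H$, and $V\subset H^\infty$.

Let $H^{(1)}$ be the Banach space of $C^1$ vectors. The space $H^\infty$ is dense in it, so by (F1) $V$ is dense in it too. By (c), every $Y\in\mathfrak g_1$ extends to a bounded map $H^{(1)}\to H$. The identities (1) and (6) hold on $H^{(1)}$ by continuity.

**Step 2. The Hilbert superspace.** Let $\mathcal K$ be the space obtained from $H$ by Lemma 1. The map $V\to\mathcal K$ is continuous and has dense image. It preserves the form, so it is injective.

Apply Lemma 1(2) with $T=\pi(g)$ and $T^+=\pi(g^{-1})$. It shows that $\pi(g)$ is bounded on $\mathcal K$, locally uniformly in $g$. Orbit maps are continuous on a dense subspace, so the representation on $\mathcal K$ is strongly continuous. By (F1), $V$ is a dense subspace of $\mathcal K^\infty$.

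**Step 3. The odd operators.** For $\phi\in C_c^1(G_0)$, the operator $\pi(\phi)$ maps $H$ boundedly into $H^{(1)}$. Hence $T=Y\pi(\phi)$ is bounded on $H$ for each $Y\in\mathfrak g_1$. We show that $T$ has a bounded adjoint for the form.

Write $\operatorname{Ad}(g^{-1})Y=\sum_kc_k(g)Y_k$ in a basis of $\mathfrak g_1$. For $v\in H$ and $w\in H^{(1)}$, equations (6) and (1) give
$$[Tv,w]=\Big[v,\ \gamma\int\overline{\phi(g)}\,\pi(g^{-1})Yw\,dg\Big]=\Big[v,\ \gamma\sum_kY_k\int\overline{\phi(g)}\,c_k(g)\,\pi(g^{-1})w\,dg\Big].$$
The last integrals equal $\pi(\psi_k)w$ for some $\psi_k\in C^1_c(G_0)$. So $T^+=\gamma\sum_kY_k\pi(\psi_k)$ is bounded on $H$. By Lemma 1(2), $T$ is bounded for $\|\cdot\|_A$.

For $v\in V$, fact (F2) gives $Yv=\sum_jY\pi(\phi_j)D_jv$. Therefore
$$\|Yv\|_A\le C\sum_j\|D_jv\|_A .$$
Since $U(\mathfrak g_0)\,\mathfrak g_1\subset\mathfrak g_1\,U(\mathfrak g_0)$, an estimate of the same kind holds for $\|uYv\|_A$, for each $u\in U(\mathfrak g_0)$.

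Thus $Y:V\to V$ is continuous for the topology of $\mathcal K^\infty$, and it extends continuously to $\mathcal K^\infty$. The bracket relations, (1) and (6) pass to the extension by density. So $\mathcal K$ is a superunitary completion of $V$. ∎

## 5. Proof of Theorem B and the Corollary

We use the following theorems about ordinary reductive groups [W, Chs. 3, 4, 11]. Let $Z$ be the centre of $U(\mathfrak g_0)$.

**(R1)** (Harish-Chandra.) In a Hilbert representation $H$, a smooth vector that is $K$-finite and $Z$-finite generates a Harish-Chandra module. If $W\subset H^\infty$ is an admissible $(\mathfrak g_0,K)$-submodule, its closure is $G_0$-stable and has $W$ as its space of $K$-finite vectors. If $H$ is admissible, all its $K$-finite vectors are smooth.

**(R2)** (Casselman, Wallach.) Every Harish-Chandra module has a Hilbert globalization. Every morphism of Harish-Chandra modules extends to a continuous $G_0$-map between the spaces of smooth vectors of any Hilbert globalizations.

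*Proof of B(1).* By (5), $V$ is a Harish-Chandra $(\mathfrak g_0,K)$-module. Choose a Hilbert globalization $H=H_0\oplus H_1$. Applying (R2) to $\mathfrak g_1\otimes V\to V$ makes $H^\infty$ a smooth $G$-module. This is Alldridge's globalization [A].

The antidual $H^h$ is a Hilbert globalization of $V^h$. The form gives a $(\mathfrak g_0,K)$-isomorphism $V\to V^h$, namely $w\mapsto\langle\cdot,w\rangle$. By (R2) it extends to an isomorphism $\beta:H^\infty\to(H^h)^\infty$. Then $\langle v,w\rangle=\beta(w)(v)$ is a continuous nondegenerate form on $H^\infty$. It is superhermitian and invariant because $V$ is dense.

The topology of $H^\infty$ is given by increasing Hilbertian Sobolev norms $p_k$, and $p_k(\pi(g)v)\le e^{c_k|g|}p_k(v)$. So (2) holds with $p=p'$ a multiple of some $p_k$. Theorem A gives an SUR $\mathcal K$ in which $V$ is dense. By (R1), its space of $K$-finite vectors is $V$.

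Finally, average the scalar product of $\mathcal K$ over $K$ and apply Lemma 1(1). The operator $A$ is now invertible, and we obtain a fundamental symmetry commuting with $K$. ∎

*Proof of B(2).* Let $\mathcal K$ be an admissible SUR and $V$ its space of $K$-finite vectors. The form is nondegenerate on $V$, so $V^h\cong V$ or $V^h\cong\Pi V$. By (R1) and Lemma 2, taking closures is a bijection from graded submodules of $V$ to invariant subspaces of $\mathcal K$. So $\mathcal K$ is irreducible exactly when $V$ is simple. By (R2) and Lemma 2, $V$ determines the $G$-module $\mathcal K^\infty$.

Conversely, let $V$ be simple with $V^h\cong V$ or $V^h\cong\Pi V$. Then $V$ has a nonzero homogeneous invariant sesquilinear form $B$. The form $B'(v,w)=(-1)^{|v||w|}\overline{B(w,v)}$ is also invariant. Both $B+B'$ and $i(B-B')$ are superhermitian, and at least one is nonzero. That one is nondegenerate because $V$ is simple. Now apply part 1. ∎

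*Proof of the Corollary.*

(1) Let $p,q\ge2$, with $p+q$ even, $p-2n-3\notin\{0,-2,-4,\dots\}$ and $p+q-2n\ge6$. Barbier and Frahm prove that their module is then a Harish-Chandra supermodule with a nondegenerate invariant superhermitian form [BF, §§5, 8]. Apply B(1).

(2) The weights of $V$ are unitary characters of the compact Cartan subgroup. So the simple module $V^h$ has the same weights as $V$, and hence the same highest weight. It is therefore isomorphic to $V$ up to parity. Apply B(2).

(3) The even group has infinite centre, so we use Theorem A directly, with the formulas of [BC, §§2.2, 4.1].

The Fock module has basis $z_1^kw$, with $k\ge0$ and $w\in\{1,z_2,z_3,z_4\}$. Put $\nu=-\alpha$ for even $w$ and $\nu=1-\alpha$ for odd $w$. Identify $z_1^kw/(\nu)_k$ with $\zeta^kw$, where $(\nu)_k$ is the Pochhammer symbol. One factor $\mathfrak{sl}_2$ then acts through
$$\partial_\zeta,\qquad2\zeta\partial_\zeta+\nu,\qquad\zeta^2\partial_\zeta+\nu\zeta ,$$
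as the weighted Möbius action of $\mathfrak{su}(1,1)$ on the unit disc. The other two factors act only on $w$.

The simply connected even group therefore acts smoothly on the space of power series with rapidly decreasing coefficients. Its operators are locally uniformly bounded for each Sobolev norm on the unit circle.

The form is diagonal in $k$, and its entries are constant multiples of $k!/(\nu)_k$, which is polynomially bounded. The odd operators shift $k$ by a bounded amount, with polynomially bounded coefficients. So the form and the odd operators extend continuously to this space, and (2) holds.

(4) Apply B(1) with $\mathfrak g_1=0$. Since $J$ commutes with $K$ and the multiplicities are one, $J$ acts on each $K$-type $\tau$ by the sign of the form. The norm of $\mathcal K$ is therefore the natural Krein norm $\big(\sum_\tau|\langle v_\tau,v_\tau\rangle|\big)^{1/2}$. ∎

## 6. Proof of Theorem C

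Let $\mathfrak g_\pm\subset\mathfrak g_1\otimes\mathbb C$ be the $\pm i$-eigenspaces of $\operatorname{ad}\xi$. Each is abelian, because $\xi$ centralizes $\mathfrak g_0$.

On a Harish-Chandra supermodule $V$, the operator $-i\xi$ is diagonalizable with real eigenvalues. There are finitely many of them, since $V$ is finitely generated over $U(\mathfrak g_0)$. Let $V^{\rm top}$ be the eigenspace of the largest one. It is annihilated by $\mathfrak g_+$.

Let $\sigma$ be a simple Harish-Chandra module of $G_0$, placed in even degree, with $\mathfrak g_+$ acting by zero. The module
$$M(\sigma)=U(\mathfrak g)\otimes_{U(\mathfrak g_0+\mathfrak g_+)}\sigma\cong\Lambda\mathfrak g_-\otimes\sigma$$
is a Harish-Chandra supermodule with top $\sigma$. Every proper submodule lies in the sum of the lower eigenspaces. So $M(\sigma)$ has a unique simple quotient $L(\sigma)$, and $L(\sigma)^{\rm top}=\sigma$.

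Conversely, let $V$ be simple, and let $W\subset V^{\rm top}$ be a nonzero graded $(\mathfrak g_0,K)$-submodule. Then $V=\Lambda\mathfrak g_-\cdot W$, so $W=V^{\rm top}$. Hence $V^{\rm top}$ is simple and homogeneous. Up to parity, $V\cong L(\sigma)$ for a unique $\sigma$.

The eigenvalues of $\xi$ are imaginary, so $(V^h)^{\rm top}=(V^{\rm top})^h$. Thus $L(\sigma)^h\cong L(\sigma^h)$. By B(2), $L(\sigma)$ is superunitary exactly when $\sigma^h\cong\sigma$. ∎

## 7. Proof of Theorem D

*Proof of D(1).* Let $\mathcal K$ be irreducible, with a scalar product for which $G_0$ is unitary.

Choose finitely many formally self-adjoint generators of $Z$. They are essentially self-adjoint on $\mathcal K^\infty$ [NSt]. Their closures commute with $\pi(G_0)$ and with its commutant. They therefore have a joint spectral measure $E$, which commutes with $G_0$ and with parity. Regard its support $\Sigma$ as a set of characters of $Z$. We show that $\Sigma$ is finite.

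Let $\mu_1,\dots,\mu_s$ be the weights, with multiplicity, of the finite-dimensional $\mathfrak g_0$-module $F=U_d$. Write $\chi_\lambda$ for the character of $Z$ with Harish-Chandra parameter $\lambda$. Given $z\in Z$, define $a_k\in Z$ by
$$\sum_k\chi_\lambda(a_k)t^k=\prod_j\big(t-\chi_{\lambda+\mu_j}(z)\big)\qquad\text{for all }\lambda.$$

Kostant's identity [Ko] states that $\sum_kz^k\circ(1\otimes a_k)=0$ on $F\otimes M$, for every $\mathfrak g_0$-module $M$. Indeed, this is an identity in $\operatorname{End}F\otimes U(\mathfrak g_0)$. It holds for Verma modules $M$ by the standard filtration of $F\otimes M$, and Verma modules are jointly faithful. Applying the $\mathfrak g_0$-map $F\otimes\mathcal K^\infty\to\mathcal K^\infty$ gives
$$\sum_kz^k\,u\,a_k\,v=0\qquad(u\in F,\ v\in\mathcal K^\infty).\tag{7}$$

Fix $\chi_\lambda\in\Sigma$. Suppose that some $\chi'\in\Sigma$ differs from every $\chi_{\lambda+\mu_j}$. Choose $z$ with $\chi'(z)\ne\chi_{\lambda+\mu_j}(z)$ for all $j$. Then
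$$\kappa=\sum_k\chi'(z)^k\chi_\lambda(a_k)\neq0 .$$

Let $B$ and $B'$ be bounded neighbourhoods of $\chi_\lambda$ and $\chi'$. For $u\in F$ and $\phi\in C_c^\infty(G_0)$, the operator
$$T=E(B')\,u\,\pi(\phi)\,E(B)$$
is bounded, by Lemma 2. By (7),
$$\sum_k\big(z^kE(B')\big)\,T\,\big(a_kE(B)\big)=0.$$
As the neighbourhoods shrink, the operators $(z^k-\chi'(z)^k)E(B')$ and $(a_k-\chi_\lambda(a_k))E(B)$ tend to zero in norm. So for small $B,B'$, chosen independently of $u$ and $\phi$, we get $|\kappa|\|T\|\le\frac12|\kappa|\|T\|$. Hence $T=0$.

The span of all vectors $u\pi(\phi)E(B)v$ is nonzero, graded and $G_0$-stable. It is $\mathfrak g$-stable by (5). By Lemma 2 and irreducibility, it is dense. Therefore $E(B')=0$, which contradicts $\chi'\in\Sigma$. So $\Sigma$ is finite.

It follows that $E(\{\chi_\lambda\})\ne0$. Its range contains a nonzero homogeneous smooth $K$-finite vector. By (R1), this vector generates a Harish-Chandra $(\mathfrak g_0,K)$-module $W$. By (5), $FW$ is a Harish-Chandra supermodule. Its closure is invariant by (R1) and Lemma 2, so it equals $\mathcal K$. By (R1), $\mathcal K$ is admissible. ∎

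*Proof of D(2).* By part 1, the $K$-finite vectors of an irreducible even-unitary SUR form a module of the stated kind.

Conversely, let $V$ be such a module and $H=H_0\oplus H_1$ its unitary globalization. Then $H$ is a finite sum of irreducible unitary representations. By Schur's lemma, every $(\mathfrak g_0,K)$-map between the $K$-finite parts of two such sums is bounded.

In particular, the operator $A$ representing the form is bounded and invertible. By Lemma 1(1), $H$ is a Hilbert superspace with a fundamental symmetry commuting with $G_0$. By (R2), the action of $\mathfrak g$ extends to $H^\infty$. So $H$ is an even-unitary SUR, and it is irreducible as in B(2). The same boundedness statement gives uniqueness. ∎

*Proof of D(3).* Let $\sigma_\lambda$ be the discrete series module with parameter $\lambda$. Put
$$I=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}\sigma_\lambda .$$
As a $(\mathfrak g_0,K)$-module, $I\cong\Lambda\mathfrak g_1\otimes\sigma_\lambda$. For $\lambda$ far from the walls, its composition factors are the $\sigma_{\lambda+\mu}$, where $\mu$ runs through the weights of $\Lambda\mathfrak g_1$ with multiplicity [Zu].

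The leading exponents of a Harish-Chandra module occur among the exponents of its composition factors. So the matrix coefficients of $I$ are square integrable [CM]. Hence $I$ embeds in a finite sum of copies of $L^2(G_0)$, and it is unitarizable over $(\mathfrak g_0,K)$.

The module $I^h$ is coinduced from $\sigma_\lambda^h\cong\sigma_\lambda$. Coinduction from $\mathfrak g_0$ agrees with induction, up to parity and a twist by the character $\Lambda^d\mathfrak g_1$ [BeF]. This real character is trivial, because $G_0$ is connected with compact centre. Thus $I^h\cong I$ up to parity.

Zero is not a weight of $\mathfrak g_1$. So the sum $\mu_0$ of the positive odd roots, for any generic ordering, has multiplicity one in $\Lambda\mathfrak g_1$. Therefore exactly one composition factor $L$ of the supermodule $I$ contains $\sigma_{\lambda+\mu_0}$.

Up to parity, $L^h$ is also a composition factor of $I$ containing $\sigma_{\lambda+\mu_0}$. Hence $L^h\cong L$ up to parity. So $L$ is Hermitian, and part 2 applies to it. Every discrete series parameter far enough from the walls has the form $\lambda+\mu_0$. ∎

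For $n\ge1$, the minimal representation of $OSp(p,q|2n)$ is not even-unitary, because $Sp(2n,\mathbb R)$ acts on its Harish-Chandra supermodule locally finitely and nontrivially. So the expectation in [BF] is correct for strong SURs, although it fails for SURs.

## 8. Proof of Theorem E

*Proof of E(1).* Multiplication by a smooth superfunction does not lower the degree in $\theta$. It therefore preserves (3), which gives independence of the frame.

A coordinate change has the form $x'=\varphi(x)+\nu(x,\theta)$ and $\theta'=\psi(x,\theta)$. Here $\varphi$ is a diffeomorphism, $\nu$ has degree at least two in $\theta$, and $\psi$ has degree at least one. The change sends $f_I(x')\theta'^I$ to the finite sum
$$\sum_\alpha\frac1{\alpha!}(\partial^\alpha f_I)(\varphi(x))\,\nu^\alpha\psi^I .$$
The term with index $\alpha$ loses $|\alpha|$ derivatives and has degree at least $|I|+2|\alpha|$. So (3) is preserved, with bounds that depend on finitely many derivatives of the coordinate change. A finite atlas and a partition of unity make $\mathcal H^s$ a graded Hilbert space, whose norm is unique up to equivalence.

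In a chart, absorb the invertible matrix of $h$ into the second argument. The form then becomes a sum of terms $\pm\int\overline{f_I}\,g_{I^c}\,dx$. The two Sobolev exponents in each term add up to
$$\Big(\frac\ell4-\frac{|I|}2\Big)+\Big(\frac\ell4-\frac{\ell-|I|}2\Big)=0 .$$
By the duality of $H^t$ and $H^{-t}$, the form is bounded on $\mathcal H^0$ and identifies $\mathcal H^0$ with its antidual. So Lemma 1(1) applies with $A$ invertible. ∎

*Proof of E(2).* By the bounds above, $G_0$ acts on $\mathcal H^0$ by locally uniformly bounded operators. Smooth sections are dense and are smooth vectors, so the action is strongly continuous.

In a chart, an element of $\mathfrak g_0$ acts as
$$\sum_ia_i(x,\theta)\partial_{x_i}+\sum_jb_j(x,\theta)\partial_{\theta_j}+c(x,\theta),$$
where the $a_i$ are even, the $b_j$ are odd, and $c$ is a matrix. Subtract $\sum_ia_i(x,0)\partial_{x_i}$. What remains preserves (3) for every $s$: no term lowers the degree in $\theta$, and every term with an $x$-derivative raises it by at least two.

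By transitivity, the vector fields $\sum_ia_i(x,0)\partial_{x_i}$ span each tangent space. Hence $f\in\mathcal H^s$ and $\mathfrak g_0f\subset\mathcal H^s$ imply $f\in\mathcal H^{s+1}$. By induction, every smooth vector lies in $\bigcap_s\mathcal H^s$, which is the space of smooth sections.

The superalgebra $\mathfrak g$ acts on smooth sections. The form is invariant because the Berezin integral is invariant under diffeomorphisms and vanishes on Lie derivatives. ∎

*Proof of E(3).* By (3), each $Q$ maps $\mathcal H^{1/2}$ boundedly into $\mathcal H^0$. Interpolation between $\mathcal H^0$ and $\mathcal H^1$ gives (4). So $\mathcal H^0$ has the stated properties.

Let $\mathcal K$ be any completion with these properties. Average its scalar product over $\mathbb T^m$, which gives an equivalent norm. The spaces $E_k=e^{ik\cdot x}\Lambda[\theta]$, for $k\in\mathbb Z^m$, are then mutually orthogonal for both the scalar product and the form. Their sum is dense. It suffices to compare the two norms on $E_k$ for $k\ne0$, with constants independent of $k$.

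Put $\eta_j=|k|^{1/2}\theta_j$. Apply (4) with both signs and with an index $a$ for which $|k_a|$ is maximal. This shows that $\eta_j$ and $\partial_{\eta_j}$ are bounded on $E_k$, uniformly in $k$.

The matrix units for the basis $e^{ik\cdot x}\eta^I$ are fixed polynomials in these operators, so they are uniformly bounded too. With $t_k=\|e^{ik\cdot x}\|$, we obtain
$$\Big\|\sum_Ic_Ie^{ik\cdot x}\eta^I\Big\|^2\asymp t_k^2\sum_I|c_I|^2 .$$

In a Hilbert superspace, $\|f\|\asymp\sup_g|\langle f,g\rangle|/\|g\|$. For $f\in E_k$ the supremum may be taken over $g\in E_k$. In our basis, the matrix of the form is $|k|^{\ell/2}$ times a fixed invertible matrix. Hence $t_k\asymp|k|^{\ell/2}/t_k$, that is, $t_k\asymp|k|^{\ell/4}$. Therefore
$$\Big\|\sum_Ic_Ie^{ik\cdot x}\theta^I\Big\|^2\asymp\sum_I|k|^{\ell/2-|I|}\,|c_I|^2 ,$$
which is the norm of $\mathcal H^0$. ∎

**Remark.** The proofs of E(1) and E(2) also work with the exponents $s+t(\ell/4-|I|/2)$, for any $t\ge1$. So one Hermitian module can have many superunitary completions with the same smooth vectors. This is why Theorem B uses smooth equivalence, and why the uniqueness statements D(2) and E(3) need an extra hypothesis.
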